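\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\tHam}{\widetilde{\mathrm{Ham}}}
\newcommand{\Cal}{\mathrm{Cal}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\TK}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Act}{\mathcal{A}}

\begin{document}

\title[Universality of Tsuboi's metric]{Universality of Tsuboi's metric for Hamiltonian and volume-preserving diffeomorphism groups}
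\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsuboi's metric space $\mathcal{M}(G)$ records how efficiently the conjugacy classes of a simple, or relatively simple, group $G$ generate one another. Kawasaki, Kimura, Kodama, Matsuda, Matsushita and Orita showed that $\mathcal{M}(\widetilde{\mathrm{Ham}}(M,\omega))$ is never quasi-isometric to a half line when $M$ is closed. We prove that it contains a quasi-isometric copy of $\ell^\infty/c_0$, and hence of every separable metric space, and that it is not coarsely equivalent to any geodesic space. Both results also hold for $\mathrm{Ham}(M,\omega)$ itself. The first extends to open symplectic manifolds and to volume-preserving diffeomorphisms. The proofs use neither Floer theory nor quasi-morphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Following \cite{KKKMMO}, we call a group $G$ \emph{simple relative to} a proper normal subgroup $N$ if each $f\in G\setminus N$ normally generates $G$. Write $q_f(g)$ for the least number of conjugates of $f^{\pm1}$ whose product is $g$. Substitution gives $q_f(h)\le q_f(g)q_g(h)$. Let $\TK(G)$ be obtained from $G\setminus N$ by identifying each element with its conjugates and their inverses. The \emph{Tsuboi metric} on $\TK(G)$ is
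\[
d([f],[g])=\log\max\{q_f(g),q_g(f)\}.
\]
It was introduced in \cite{T09} for simple groups and in \cite{KKKMMO} in general. We consider the following groups of compactly supported diffeomorphisms and their coverings.
\begin{enumerate}
\item[(G1)] $\Ham(M,\omega)$ and its universal covering $\tHam(M,\omega)$, for a closed symplectic manifold $(M,\omega)$.
\item[(G2)] The kernels of the Calabi homomorphisms on $\Ham(M,\omega)$ and on $\tHam(M,\omega)$, for an open symplectic manifold $(M,\omega)$. The former homomorphism takes values in $\RR/\Cal(\pi_1\Ham(M,\omega))$.
\item[(G3)] The kernel of the flux homomorphism on $\mathrm{Diff}^c_0(M,\Omega)$ and its universal covering, for a volume form $\Omega$ on a manifold $M$ with $\dim M\ge3$. The flux is taken in cohomology with compact supports.
\end{enumerate}
The first group of each pair is simple by theorems of Banyaga \cite{Ban} and Thurston \cite[Theorem 5.1.3]{Ban97}. The second is simple relative to the subgroup acting trivially on $M$ \cite[Theorems 1.5, 1.6 and 6.1]{KKKMMO}.

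Earlier work compares $\TK(G)$ with the half line. Kodama \cite{K11} proved that the two are quasi-isometric for the infinite alternating group. Answering a question of Tsuboi, Ishida \cite{I18} proved that they are not for the Calabi kernel of the disk. He extended this to balls, Euclidean spaces, closed surfaces and certain blow-ups of $4$-manifolds \cite[Remarks 3.2 and 3.3]{I18}. The following general result is proved by means of partial Calabi quasi-morphisms.

\begin{theorem}[{\cite[Theorem 1.16]{KKKMMO}}]\label{thm:old}
There is no closed symplectic manifold $(M,\omega)$ for which $\TK(\tHam(M,\omega))$ is quasi-isometric to $\RR_{\ge0}$.
\end{theorem}

We strengthen Theorem \ref{thm:old} in two directions.

\subsection{Universality of the Tsuboi metric space}
Recall that $\ell^\infty/c_0$ is the space of bounded real sequences modulo null sequences, with the norm $\|x\|=\limsup_i|x_i|$. Our main result is the following.

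\begin{theorem}\label{thm:main}
Let $G$ be any of the groups in \textup{(G1)--(G3)}. There are a constant $C$, depending only on $\dim M$, and a map $\Phi\colon\ell^\infty/c_0\to\TK(G)$ such that
\[
\tfrac13\|x-y\|-C\le d(\Phi(x),\Phi(y))\le C\|x-y\|+C
\]
for all $x,y\in\ell^\infty/c_0$.
\end{theorem}

On a bounded set, however large, no multiplicative error is needed.

\begin{theorem}\label{thm:bounded}
Let $G$ be as above. For every bounded subset $X$ of $\ell^\infty/c_0$ there is a map $\Psi\colon X\to\TK(G)$ such that
\[
\bigl|\,d(\Psi(x),\Psi(y))-\|x-y\|\,\bigr|\le3\qquad(x,y\in X).
\]
\end{theorem}

\begin{corollary}\label{cor:universal}
Let $G$ be any of the groups in \textup{(G1)--(G3)}.
\begin{enumerate}[$(1)$]
\item Every separable metric space, and more generally every metric space of density at most $\aleph_1$, embeds quasi-isometrically into $\TK(G)$.
\item Under the continuum hypothesis, a metric space embeds quasi-isometrically into $\TK(G)$ if and only if it has a coarsely dense subset of cardinality at most $2^{\aleph_0}$.
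\end{enumerate}
\end{corollary}

Thus $\TK(G)$ contains quasi-flats of all dimensions and a quasi-isometric copy of every finitely generated group. It has infinite asymptotic dimension and admits no coarse embedding into a Hilbert space. The characterization in (2) cannot be proved in ZFC alone (Proposition \ref{prop:forcing}).

\subsection{Comparison with geodesic spaces}
In the setting of Theorem \ref{thm:old}, the embedding $\Phi$ cannot be replaced by a quasi-isometry. Indeed, any geodesic space can take the place of the half line in that theorem.

\begin{theorem}\label{thm:geodesic}
Let $(M,\omega)$ be a symplectic manifold of finite volume, for example a closed one, and let $G$ be one of its groups in \textup{(G1)} or \textup{(G2)}. Then $\TK(G)$ is not coarsely equivalent, and in particular not quasi-isometric, to any geodesic metric space.
\end{theorem}

These results do not determine the quasi-isometry type of $\TK(G)$, and we leave the following open.

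\begin{problem}
Does the quasi-isometry type of $\TK(\Ham(M,\omega))$ depend on the closed manifold $(M,\omega)$? Does Theorem \ref{thm:geodesic} hold in infinite volume, or for the groups in \textup{(G3)}?
\end{problem}

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains two local lemmas. One is based on the classical displacement trick and the other on Ishida's shrinking argument \cite{I18}.

In Section \ref{sec:universal} we prove Theorems \ref{thm:main} and \ref{thm:bounded}. The $i$-th coordinate of $x$ is encoded by the number of copies of a tiny diffeomorphism placed in each cell of a fine grid. On a fine enough grid, a few conjugates of the coarser levels miss at least half of the cells. Hence a volume count detects each level separately.

In Section \ref{sec:geodesic} we prove Theorem \ref{thm:geodesic} by a congruence coming from the symplectic action. Appendix \ref{sec:appendix} treats the continuum hypothesis, and also answers \cite[Problem 1.7]{KKKMMO} in the negative.

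\subsection*{Notation and conventions}
Manifolds are smooth, connected, second countable and without boundary, and $m=\dim M\ge2$. The measure $\vol$ is given by $\omega^{m/2}/(m/2)!$ or by $\Omega$. Universal coverings consist of smooth isotopies from $\Id$, modulo smooth homotopy with fixed ends. We write $\bar f$ for the diffeomorphism underlying $f$, and $\Mov(f)$ for the open set of points moved by $\bar f$. We put $[a,b]=aba^{-1}b^{-1}$. Cubes have sides parallel to the axes.

\section{Preliminaries}\label{sec:prelim}

\subsection{The local group}
Give $\RR^m$ the form $\omega_0=dx_1\wedge dx_2+\dots+dx_{m-1}\wedge dx_m$ in cases (G1) and (G2), and the standard volume form $\Omega_0$ in case (G3). A \emph{potential} $\beta$ is a compactly supported function in the first case and a compactly supported $(m-2)$-form in the second. Its vector field $X$ is defined by $\iota_X\omega_0=-d\beta$, respectively $\iota_X\Omega_0=d\beta$, and its flow is denoted by $\varphi^\tau_\beta$. Constant vector fields and infinitesimal rotations of the $(x_1,x_2)$-plane have global primitives, so they can be cut off to vector fields of potentials.

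For an open cube or ball $V$, let $\DD(V)$ be the group of isotopies generated by time-dependent potentials supported in $V$, modulo homotopy with fixed ends through such isotopies. The conjugate $hfh^{-1}$ is represented by $\{\bar hf_\tau\bar h^{-1}\}$ if $f$ is represented by $\{f_\tau\}$. In particular $h$ is central if $\bar h=\Id$. We say that an element is \emph{supported in} a set if some representing isotopy is. Elements with disjoint supports commute.

Multiplying the form on $M$ by a constant does not change $G$. Until the end of Section \ref{sec:universal} we may therefore regard $(-4,4)^m$, with its standard form, as an open subset of $M$. Put $U=(-3,3)^m$.

Extension by the identity maps the commutator subgroup of $\DD(U)$ to $G$. For $f,g$ in this subgroup, \emph{an upper bound for $q_f(g)$ in $\DD(U)$ is also valid in $G$.} This is clear in cases (G1) and (G3), where all of $\DD(U)$ maps to $G$. In case (G2), multiply each conjugating element by an element supported outside $U$ with the opposite Calabi invariant.

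\subsection{Displacement and shrinking}
The last step in the proof of the next lemma is classical; see \cite{Ban,BIP} and \cite[Lemma 3.1]{KKKMMO}.

\begin{lemma}\label{lem:displace}
Let $W\subset U$ be an open cube and let $u\in\DD(U)$ satisfy $\bar u(W)\cap W=\emptyset$. Let $K\subset U$ be a finite union of closed balls, the sum of whose diameters is less than the side of $W$. If $a,b\in\DD(U)$ are supported in $K$, then $q_u([a,b])\le4$.
\end{lemma}

\begin{proof}
The projection of $K$ to each axis is a finite disjoint union of compact intervals, of total length less than the side of $W$. Choose disjoint translates of these intervals, in the same order, inside the projection of $W$. Move each interval to its translate at constant speed. The intervals stay disjoint and stay in $(-3,3)$.

Taking products, we obtain finitely many boxes which cover $K$, move by translations, remain pairwise disjoint, and end in $W$. Cutting off the constant vector fields near the moving boxes gives $h\in\DD(U)$ with $\bar h(K)\subset W$. After conjugating $a$ and $b$ by $h$, we may assume that they are supported in $W$.

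Now $ua^{-1}u^{-1}$ commutes with $b$, so $[a,b]=[[a,u],b]$. This is a product of four conjugates of $u^{\pm1}$.
\end{proof}

The following is a form of \cite[Lemma 3.1]{I18}. Let $B_t$ be the closed ball of radius $2^{-t}/8$ about the origin.

\begin{lemma}\label{lem:shrink}
There are constants $0<r\le1/4$, $c>0$, $\lambda\ge3$ and commutators $u_0,u_1,\ldots\in\DD(U)$, depending only on the standard form on $\RR^m$, with the following properties.
\begin{enumerate}[$(1)$]
\item $u_t$ is supported in $B_t$, and $\vol\Mov(u_t)=c\,2^{-mt}$.
\item $\bar u_t(W_t)\cap W_t=\emptyset$ for some open cube $W_t\subset B_t$ of side $r2^{-t}$.
\item $q_{u_t}(u_s)\le\lambda^{|t-s|}$ in $\DD(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the interior of $B_0$, and let $\Gamma$ be the simple group associated with $V$ in (G2) or (G3). It is non-abelian, and its elements lift to $\DD(V)$. Choose $a,b\in\DD(V)$ such that $\bar a,\bar b$ are non-commuting elements of $\Gamma$. Let $\psi$ be the endomorphism of $\DD(V)$ given by conjugation with $x\mapsto x/2$. It sends lifts of elements of $\Gamma$ to such lifts. Put $u_t=\psi^t([a,b])$. Then (1) and (2) follow by scaling.

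Since $\Gamma$ is simple, there is a product $a'$ of conjugates of $u_1^{\pm1}$ with $\bar a'=\bar a$. The elements $a$ and $a'$ differ by a central element, so $u_0=[a',b]$. Hence $q_{u_1}(u_0)$ is finite in $\DD(V)$. The same argument for $u_1=[\psi(a),\psi(b)]$ shows that $q_{u_0}(u_1)$ is finite. Let $\lambda\ge3$ bound both numbers. Applying $\psi^t$ proves (3) for consecutive indices, and the general case follows by substitution.
\end{proof}

\section{Universality of the Tsuboi metric space}\label{sec:universal}

\subsection{The building block}
We shall use infinitely many diffeomorphisms at once, so the conjugating maps must be $C^\infty$-small as well. As in the Anosov--Katok construction \cite{AK}, we use a small rotation which permutes still smaller pieces.

\begin{lemma}\label{lem:block}
Let $B\subset\RR^m$ be a closed ball, $i\in\NN$ and $\eta>0$. There are potentials $\beta,\kappa$, supported in the interior of $B$ and of $C^i$-norm at most $\eta$, such that $\varphi^1_\beta\ne\Id$ and $R=\varphi^1_\kappa$ satisfies
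\[
\varphi^\tau_\beta=(R\varphi^\tau_\beta R^{-1})(R^2\varphi^{-\tau}_\beta R^{-2})\qquad(\tau\in\RR).
\]
\end{lemma}

\begin{proof}
Let $B'$ be the concentric ball of half the radius. Take a potential $\kappa_0$ supported in the interior of $B$ whose flow rotates $B'$ about its center, in the $(x_1,x_2)$-plane, with angular speed one. Put $\kappa=\frac{2\pi}{6n}\kappa_0$, where the integer $n$ is so large that $\|\kappa\|_{C^i}\le\eta$. Choose a ball $B''\subset B'$ whose images $R^j(B'')$, $j\in\ZZ/6n\ZZ$, are pairwise disjoint. Let $\gamma$ be a potential supported in $B''$ with non-zero vector field.

Let $(a_j)$ be the $6$-periodic sequence with $(a_0,\dots,a_5)=(1,1,0,-1,-1,0)$. It satisfies $a_j=a_{j-1}-a_{j-2}$. Put
\[
\beta=\varepsilon\sum_{j\in\ZZ/6n\ZZ}a_j\,(R^j)_*\gamma .
\]
For small $\varepsilon>0$ we have $\|\beta\|_{C^i}\le\eta$ and $\varphi^1_\beta\ne\Id$. On $R^j(B'')$, the two sides of the required identity are the flow of $(R^j)_*\gamma$ at the times $\varepsilon\tau a_j$ and $\varepsilon\tau(a_{j-1}-a_{j-2})$, which agree. Outside these balls both sides are the identity.
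\end{proof}

\subsection{Cells, hosts and slots}
Let $Q=[1,2]^m$. It is disjoint from $B_0$. Starting from $\rho_0=w_0=1$, we make the following choices for the \emph{levels} $i=1,2,\ldots$ in turn.

\begin{enumerate}[(a)]
\item Divide $Q$ into congruent closed cubes of side $\delta_i$ and diameter at most $\rho_{i-1}/i$. Those which meet no host of a level less than $i$ are the \emph{cells} of level $i$. Let $z_i$ be their number.

\item At the center of each cell place a closed ball of radius $\rho_i<\delta_i/2$, called a \emph{host} of level $i$. We take $\rho_i$ so small that
\begin{equation}\label{eq:small}
2\rho_iz_i\le\min\{r4^{-i},\ 2^{-i}w_{i-1}\}.
\end{equation}

\item Fix a potential $\theta_i$, supported in the interior of one of these hosts, whose vector field is $e_1=(1,0,\dots,0)$ on the concentric ball of radius $\rho_i/2$. Copy it to every host of level $i$ by translation. Choose $\sigma_i>0$ with
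\[
3^{i+1}\sigma_i\le\rho_i/2,\qquad 3^{i+1}\sigma_i\|\theta_i\|_{C^i}\le2^{-i}.
\]
For $0\le j<3^i$, the \emph{slot} of index $j$ in the host with center $p$ is the closed ball of radius $\sigma_i$ about $p+3j\sigma_ie_1$.

\item Apply Lemma \ref{lem:block} to one of these slots, with $\eta=2^{-i}$. Copy the resulting potentials $\beta_i,\kappa_i$ to every slot of level $i$ by translation. Let $w_i>0$ be the volume of the set moved by one copy of $\varphi^1_{\beta_i}$.
\end{enumerate}

The hosts of all levels are pairwise disjoint, and $\rho_i$ and $w_i$ decrease to $0$. By \eqref{eq:small}, for $t\ge1$,
\begin{equation}\label{eq:diam}
\sum_{i\ge t}2\rho_iz_i\le\tfrac43\,r4^{-t}<r2^{-t}.
\end{equation}
The \emph{double} of a ball is the concentric ball of twice the radius. The volume of a ball of diameter at most one is at most its diameter. Hence
\begin{equation}\label{eq:double}
\text{the doubles of the hosts of levels $\ge t$ have total volume $\le\tfrac23\,4^{-t}$.}
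\end{equation}
A cube discarded in (a) lies in the double of an earlier host. Thus at each stage of the induction
\begin{equation}\label{eq:cells}
z_i\delta_i^m\ge1/2 .
\end{equation}

For a set $S$ of slots, add up the copies of the $\beta_i$ in the slots of $S$. The terms of level $i$ have disjoint supports, so their sum has $C^i$-norm at most $2^{-i}$. The whole sum therefore converges in $C^\infty$ to a potential supported in $Q$. By termwise differentiation, its vector field is the prescribed one on each slot of $S$ and vanishes elsewhere. Let $P(S)\in\DD(U)$ be the class of its flow over $[0,1]$. Define $R(S)$ in the same way from the $\kappa_i$. Clearly $P(S\sqcup S')=P(S)P(S')$.

\begin{lemma}\label{lem:extract}
The element $P(S)$ is a commutator of two elements which are supported in the closure of the union of the slots of $S$. Moreover, if $f=u_tP(S)$ and $S'\subset S$, then $q_f(P(S'))\le2$ and $q_f(u_t)\le3$ in $\DD(U)$.
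\end{lemma}

\begin{proof}
Put $R=R(S')$. Then
\[
P(S')=\bigl(RP(S)R^{-1}\bigr)\bigl(R^2P(S)^{-1}R^{-2}\bigr).
\]
Indeed, the representing isotopies agree on the slots of $S'$ by Lemma \ref{lem:block}. Elsewhere $\bar R$ is the identity and the two factors cancel. For $S'=S$ this reads $P(S)=[RP(S)R^{-1},R]$. Since $u_t$ commutes with $R$ and $P(S)$, we may replace $P(S)$ by $f$ on the right-hand side of the display. Finally, $u_t=fP(S)^{-1}$.
\end{proof}

For a bounded real sequence $x=(x_i)_{i\ge1}$ put
\[
n_i(x)=\min\{3^i,\lceil e^{i+x_i}\rceil\}.
\]
Then $n_i(x)/e^{i+x_i}\to1$. For an integer $t\ge1$, let $S_{t,x}$ consist of the slots of index less than $n_i(x)$ in all hosts of all levels $i\ge t$. Define
\[
f_{t,x}=u_tP(S_{t,x}).
\]
This element lies in the commutator subgroup of $\DD(U)$ and acts non-trivially on $M$. It therefore defines a point $[f_{t,x}]$ of $\TK(G)$.

In the next two propositions $s,t\ge1$ are integers and $x,y$ are bounded sequences. We put $D=\limsup_i|x_i-y_i|$.

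\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
In $G$ we have $q_{f_{t,x}}(f_{s,y})\le15\lambda^{|t-s|}+4e^D$.
\end{proposition}

\begin{proof}
It suffices to work in $\DD(U)$. Put $f=f_{t,x}$ and $b=\lfloor e^D\rfloor+1$, so that $e^D<b\le2e^D$. Choose $i_0\ge\max\{s,t\}$ such that $n_i(y)\le b\,n_i(x)$ for all $i\ge i_0$. Write
\[
S_{s,y}=S_*\sqcup S_0\sqcup\dots\sqcup S_{b-1}.
\]
Here $S_*$ consists of the slots of $S_{s,y}$ of level less than $i_0$. The set $S_a$ consists of those of level $i\ge i_0$ whose index lies in $[an_i(x),(a+1)n_i(x))$.

Lowering the indices at level $i$ by $an_i(x)$ turns $S_a$ into a subset $S_a'$ of $S_{t,x}$. Add up the potentials $3an_i(x)\sigma_i\theta_i$ over all hosts which contain a slot of $S_a$, where $i$ is the level of the host. For such a host $an_i(x)<3^i$, so the sum converges in $C^\infty$ by (c). Its time-one map translates each slot of $S_a'$ onto the corresponding slot of $S_a$. Thus $P(S_a)$ is conjugate to $P(S_a')$, and Lemma \ref{lem:extract} gives $q_f(P(S_a))\le2$.

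The slots of $S_*$ lie in finitely many hosts of levels at least $s$. By \eqref{eq:diam}, the sum of the diameters of these hosts is less than the side of $W_s$. Lemmas \ref{lem:displace} and \ref{lem:extract} give $q_{u_s}(P(S_*))\le4$. Therefore
\[
q_f\bigl(u_sP(S_*)\bigr)\le5\,q_f(u_t)\,q_{u_t}(u_s)\le15\lambda^{|t-s|}.
\]
The factors $P(S_0),\dots,P(S_{b-1})$ add at most $2b\le4e^D$.
\end{proof}

\subsection{The lower bounds}

\begin{proposition}\label{prop:lower}
In $G$ we have
\begin{enumerate}[$(1)$]
\item $q_{f_{t,x}}(f_{s,y})\ge c\,2^{m(t-s)}$,
\item $q_{f_{t,x}}(f_{s,y})\ge\frac14\min\bigl\{4^t,\ \exp\limsup_i(y_i-x_i)\bigr\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $f=f_{t,x}$, $g=f_{s,y}$ and $k=q_f(g)$. A point moved by a product is moved by one of the factors. Hence there are volume-preserving diffeomorphisms $h_1,\dots,h_k$ of $M$ with
\begin{equation}\label{eq:cover}
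\Mov(g)\subset h_1(\Mov(f))\cup\dots\cup h_k(\Mov(f)).
\end{equation}

(1) We have $\vol\Mov(g)\ge c\,2^{-ms}$. On the other hand, \eqref{eq:diam} gives
\[
\vol\Mov(f)\le\vol B_t+(r2^{-t})^m\le2^{-mt}.
\]
Now take volumes in \eqref{eq:cover}.

(2) We may assume that $k\le4^t/4$. Choose a Riemannian metric on $M$ which is Euclidean on $U$. Let $\Lambda$ be a common Lipschitz constant of the maps $h_j^{-1}|_Q$. Consider any $i\ge\max\{s,t,\Lambda\}$ with $\rho_{i-1}\le2^{-t}/8$.

Let $A$ be the union of $B_t$ and the hosts of levels $t,\dots,i-1$. All these balls have radius at least $\rho_{i-1}$. By \eqref{eq:double}, the union $A'\subset U$ of their doubles satisfies
\[
\vol A'\le\tfrac14\,4^{-t}+\tfrac23\,4^{-t}\le4^{-t}.
\]
If a cell $E$ of level $i$ meets $h_j(A)$, then $h_j^{-1}(E)$ meets $A$ and has diameter at most $\Lambda\rho_{i-1}/i\le\rho_{i-1}$. Hence $E\subset h_j(A')$. The cells of level $i$ which meet $\bigcup_jh_j(A)$ thus have total volume at most $k4^{-t}\le1/4$. By \eqref{eq:cells}, at least $z_i/2$ cells of level $i$ avoid $\bigcup_jh_j(A)$.

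In the host at the center of each of these cells, $g$ moves a set of volume $n_i(y)w_i$. By \eqref{eq:cover}, these sets are covered by the $k$ sets $h_j(\Mov(f)\setminus A)$. The set $\Mov(f)\setminus A$ lies in the hosts of levels at least $i$, so \eqref{eq:small} gives
\[
\vol(\Mov(f)\setminus A)\le z_in_i(x)w_i+\sum_{l>i}2^{-l}w_{l-1}\le2z_in_i(x)w_i .
\]
It follows that $\frac12z_in_i(y)w_i\le2kz_in_i(x)w_i$. So $k\ge n_i(y)/(4n_i(x))$ for all large $i$, and (2) follows on taking the upper limit.
\end{proof}

\subsection{Proofs of the embedding theorems}
Choose a representing sequence for each element of $\ell^\infty/c_0$, and denote both by the same letter. Then $D=\|x-y\|$. Applying Proposition \ref{prop:lower} (2) in both directions, and Proposition \ref{prop:upper}, we obtain
\begin{equation}\label{eq:both}
\min\{s,t,D\}-\log4\le d([f_{t,x}],[f_{s,y}])\le\log\bigl(15\lambda^{|t-s|}+4e^D\bigr).
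\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Fix a positive integer $t\ge\operatorname{diam}X$ and put $\Psi(x)=[f_{t,x}]$. By \eqref{eq:both},
\[
D-\log4\le d(\Psi(x),\Psi(y))\le D+\log19,
\]
and $\log19<3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $t(x)=\lfloor\|x\|\rfloor+1$ and $\Phi(x)=[f_{t(x),x}]$. Write $t=t(x)$ and $s=t(y)$, and assume $s\le t$. Then $t-s\le D+1$ and $D\le t+s$. By \eqref{eq:both},
\[
d(\Phi(x),\Phi(y))\le(D+1)\log\lambda+\log19 .
\]
If $s\ge D/3$, then \eqref{eq:both} also gives $d(\Phi(x),\Phi(y))\ge D/3-\log4$. Otherwise $t-s\ge D-2s>D/3$, and Proposition \ref{prop:lower} (1) gives $d(\Phi(x),\Phi(y))\ge D/3+\log c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:universal}]
The Kuratowski embedding places a metric space of density at most $\aleph_1$ isometrically in a Banach space of density at most $\aleph_1$. By Parovi\v{c}enko's theorem, every such Banach space embeds isometrically into $\ell^\infty/c_0$; see \cite[Proposition 6.3]{Kos}. This proves (1) and the ``if'' part of (2).

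Conversely, $\TK(G)$ has cardinality at most $2^{\aleph_0}$, and the fibers of a quasi-isometric embedding have uniformly bounded diameters. Choosing one point in each non-empty fiber gives the required coarsely dense subset.
\end{proof}

\section{Comparison with geodesic spaces}\label{sec:geodesic}

In this section $(M,\omega)$ and $G$ are as in Theorem \ref{thm:geodesic}. We now rescale $\omega$ so that $\vol M=1$.

\subsection{The action difference}
We use the action difference of two fixed points, as in Polterovich \cite[Section 2.1]{P02}, but taken modulo the countable group $\Pi\subset\RR$ of periods of $\omega$ on $H_2(M;\ZZ)$.

Let $x,y$ be fixed points of $f\in\Ham(M,\omega)$, and let $\gamma$ be a smooth path from $x$ to $y$. If $f\gamma-\gamma$ bounds an integral $2$-chain $\Sigma$, we call $(x,y)$ \emph{admissible} for $f$ and put
\[
\Act(f;x,y)=\int_\Sigma\omega\ \in\RR/\Pi .
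\]
Neither admissibility nor this value depends on $\gamma$. To see this, let $H$ generate $f$. The chain swept out by $\gamma$ under $\{\varphi^\tau_H\}$ has area
\[
\int_0^1\bigl(H_\tau(\varphi^\tau_H(x))-H_\tau(\varphi^\tau_H(y))\bigr)\,d\tau .
\]
For two paths $\gamma,\gamma'$, the difference of the swept chains thus has area zero and boundary $(f\gamma-\gamma)-(f\gamma'-\gamma')$. We record three properties.
\begin{enumerate}
\item[(A1)] The $f$ for which $(x,y)$ is admissible form a group, on which $\Act(\,\cdot\,;x,y)$ is a homomorphism. This follows from $fg\gamma-\gamma=(f(g\gamma)-g\gamma)+(g\gamma-\gamma)$.
\item[(A2)] If $(x,y)$ is admissible for $f$ and $h\in\Ham(M,\omega)$, then $(hx,hy)$ is admissible for $hfh^{-1}$, with the same value of $\Act$. Use the chain $h\Sigma$.
\item[(A3)] Any two critical points $x,y$ of an autonomous Hamiltonian $F$ form an admissible pair for $\varphi^1_F$, and $\Act(\varphi^1_F;x,y)=F(x)-F(y)$. Use the swept chain.
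\end{enumerate}

\subsection{A congruence for exponent sums}
For an expression $\prod_{j=1}^kh_jf^{\varepsilon_j}h_j^{-1}$ with $\varepsilon_j=\pm1$, we call $k$ its \emph{length} and $\sum_j\varepsilon_j$ its \emph{exponent sum}. Both are multiplicative under substitution.

\begin{proposition}\label{prop:congruence}
Let $p\ge3$ be odd and let $k\ge1$. There are $f,g\in G$, acting non-trivially on $M$, with the following properties.
\begin{enumerate}[$(1)$]
\item $g$ is a product of two conjugates of $f$, and $f$ is a product of $(p+1)/2$ conjugates of $g$.
\item If a product of at most $k$ conjugates of $f^{\pm1}$ is the identity, then its exponent sum is divisible by $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $0<v<1/(3pk^2)$. By Vitali's covering theorem there are finitely many disjoint closed sets, each a round ball in a Darboux chart, of total volume greater than $1-v$. Choose $R\in G$ which rotates each ball through $2\pi/p$ in the $(x_1,x_2)$-plane. This is possible by cutting off the rotations just outside the balls and, in case (G2), correcting the Calabi invariant away from them.

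Choose an open sector of angle $2\pi/p$ in each ball. Take a function $\chi$, compactly supported in the union of these sectors, which equals $1$ on an open set $A$ with $p\vol A\ge1-v$. The functions $\chi_j=\chi\circ\bar R^{-j}$, $j\in\ZZ/p\ZZ$, have disjoint supports. Choose $\alpha\in\RR$ outside the rational span of $\Pi$ and put
\[
F=\alpha\Bigl(\chi_0-\frac1p\sum_j\chi_j\Bigr).
\]
The integral of $F$ vanishes, so its flow defines an element $f\in G$.

The elements $f_j=R^jfR^{-j}$ are generated by Poisson commuting functions whose sum over $j\in\ZZ/p\ZZ$ is zero. Hence $f_0f_1\cdots f_{p-1}=1$ and $f_p=f$. For $g=f_0f_1$ we obtain
\[
\prod_{j=0}^{(p-1)/2}R^{2j}gR^{-2j}=f_0f_1\cdots f_{p-1}f_p=f .
\]
This proves (1).

The open set $E=\bigcup_j\bar R^j(A)$ has volume at least $1-v$. On it, $dF=0$ and $F=\alpha(\mathbf 1_A-1/p)$. By (A3), $\Act(\bar f;x,y)=\alpha\ne0$ for $x\in A$ and $y\in\bar R(A)$. So $\bar f\ne\Id$, and then $\bar g\ne\Id$ by (1).

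To prove (2), suppose that $\prod_jh_j\bar f^{\varepsilon_j}h_j^{-1}=\Id$ in $\Ham(M,\omega)$, with length at most $k$ and exponent sum $e$. Put
\[
E'=\bigcap_jh_j(E),\qquad \nu=\sum_j\varepsilon_j\mathbf 1_{h_j(A)} .
\]
Then $\vol(M\setminus E')\le kv<1$. For $x,y\in E'$, properties (A1)--(A3) give
\[
0=\Act(\Id;x,y)=\alpha\bigl(\nu(x)-\nu(y)\bigr)\quad\text{in }\RR/\Pi .
\]
By the choice of $\alpha$, the function $\nu$ has a constant integer value $\nu_0$ on $E'$. Since $|\nu-\nu_0|\le2k$ on $M$, integration gives $|e\vol A-\nu_0|\le2k^2v$. Also $|e\vol A-e/p|\le kv$. Hence $|e/p-\nu_0|\le3k^2v<1/p$, and so $e=p\nu_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geodesic}]
Suppose that $\TK(G)$ is coarsely equivalent to a geodesic space. Subdividing geodesics, we find an integer $K\ge2$ with the following property. For each $p$ there is $L$ such that any two points of $\TK(G)$ at distance at most $\log p$ are joined by a chain of $L$ steps, each of length at most $\log K$.

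Choose an odd $p>K^2+1$ and the corresponding $L$. Take $f,g$ from Proposition \ref{prop:congruence} with $k=pK^{2L}+1$. Since $d([f],[g])\le\log p$, there are elements $f=g_0,g_1,\dots,g_L=g$ such that $g_l$ has an expression in $g_{l-1}$, and $g_{l-1}$ has an expression in $g_l$, both of length at most $K$. Let $a_l$ and $b_l$ be the respective exponent sums.

Going from $f$ to $g_l$ and back expresses $f$ in terms of itself, with length at most $K^{2L}$ and exponent sum $a_1b_1\cdots a_lb_l$. Multiplying by $f^{-1}$ and applying Proposition \ref{prop:congruence} (2), we get
\[
a_1b_1\cdots a_lb_l\equiv1\pmod p\qquad(1\le l\le L).
\]
Thus $a_lb_l\equiv1\pmod p$ for every $l$. Since $|a_lb_l-1|\le K^2+1<p$, we have $a_lb_l=1$, and so $a_l=\pm1$.

Now go from $f$ to $g$ along the chain, and return by Proposition \ref{prop:congruence} (1). This expresses $f$ in terms of itself with length at most $pK^L$ and exponent sum $\pm(p+1)/2$. Therefore $\pm(p+1)/2\equiv1$, that is, $\pm1\equiv2\pmod p$. This is impossible because $p>3$.
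\end{proof}

\appendix
\section{Two complementary remarks}\label{sec:appendix}

\subsection{The continuum hypothesis}
We show that the characterization in Corollary \ref{cor:universal} (2) is independent of ZFC. The proof combines Kalton's interlacing metric \cite{Kal} with the standard argument by isomorphism of names. See \cite{Jech} for the background and \cite{BK} for related results on Banach spaces.

\begin{proposition}\label{prop:forcing}
It is relatively consistent with ZFC that some metric space of cardinality at most $2^{\aleph_0}$ embeds quasi-isometrically into $\TK(G)$ for no $G$ in \textup{(G1)--(G3)}.
\end{proposition}

\begin{proof}
Let $\mu=\beth_\omega$ in the ground model, and force with the finite partial functions from $\mu$ to $\{0,1\}$. In the extension $\mu\le2^{\aleph_0}$. Let $X$ be the set of finite subsets of $\mu$, with the metric
\[
d_X(S,T)=\max_{\xi<\mu}\bigl|\#(S\cap\xi)-\#(T\cap\xi)\bigr| .
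\]
Two disjoint $k$-element sets are at distance $1$ if their elements alternate. They are at distance $k$ if they are separated, meaning that one entirely precedes the other.

Suppose that $X$ embeds quasi-isometrically into some $\TK(G)$ in the extension. Manifolds with forms, and isotopies, are coded by reals, and $d$ is definable from the codes. So there are integers $k,C$, a nice name for the code of $M$ with its form, nice names $\dot f_S$ for codes of elements of $G$ (where $\#S=k$), and a condition forcing that $d([\dot f_S],[\dot f_T])$ is at most $C$ for alternating pairs and greater than $C$ for separated pairs.

We work in the ground model. Each of these names involves countably many coordinates. Let $J\subset\mu$ be a countable set containing the coordinates of the condition and of the name for $M$. Choose injections $e_S\colon\NN\to\mu\setminus J$ such that $\dot f_S$ involves only $J\cup e_S(\NN)$. Renaming $e_S(i)$ as $i$ turns $\dot f_S$ into a name $\tau_S$ over $J\sqcup\NN$, and there are only $2^{\aleph_0}$ such names.

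Color each $2k$-element subset of $\mu$ by recording, for all its $k$-element subsets $S,T$ (specified by their positions), the name $\tau_S$ and the set
\[
I(S,T)=\{(i,j)\mid e_S(i)=e_T(j)\}.
\]
There are $2^{\aleph_0}$ colors, so the Erd\H{o}s--Rado theorem gives an infinite homogeneous set. Label its first elements by $0,1,2,\ldots$, and consider only sets of these elements. Then $\tau_S$ is independent of $S$, and $I(S,T)$ depends only on the relative order of $S$ and $T$.

Let $S,T$ be disjoint sets of even labels, and let $(i,j)\in I(S,T)$. Raising the $a$-th label of $S$ by one does not change the relative order, so it does not change $e_S(i)$. By homogeneity, $e_{S'}(i)=e_{S''}(i)$ whenever $S'$ and $S''$ differ only in their $a$-th elements. This holds for every $a$, so $e_{S'}(i)$ does not depend on $S'$. Likewise $e_{T'}(j)$ does not depend on $T'$. Hence $I(S,T)$ is the same for all disjoint pairs of sets of even labels.

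Take an alternating pair $(S,T)$ and a separated pair $(S',T')$ of this kind. The assignment $e_S(i)\mapsto e_{S'}(i)$, $e_T(j)\mapsto e_{T'}(j)$ is well defined and injective, and it extends to a permutation of $\mu$ fixing $J$ pointwise. The induced automorphism fixes the condition and the name for $M$, and sends $(\dot f_S,\dot f_T)$ to $(\dot f_{S'},\dot f_{T'})$. So the condition also forces $d([\dot f_{S'}],[\dot f_{T'}])\le C$, a contradiction.
\end{proof}

\subsection{Coverings of simple topological groups}
Let $G\to H$ be a continuous surjective homomorphism of Hausdorff topological groups, where $G$ is connected, $H$ is simple, and the kernel $K$ is discrete. By \cite[Theorem 1.2]{KKKMMO}, $G$ is simple relative to $K$ provided that $H$ has a suitable exhaustion by Polish subgroups. Problem 1.7 of that paper asks whether this proviso can be dropped. It cannot.

\begin{proposition}
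There are $G$, $H$ and $K$ as above, with $K$ of order two, such that $G$ is not simple relative to $K$.
\end{proposition}

\begin{proof}
Give the orthogonal group of the real Hilbert space $\ell^2$ the strong operator topology. Its subgroup $\SO(\infty)=\bigcup_{n\ge1}\SO(2n+1)$ is an increasing union of connected simple groups, so it is connected and simple. The operator $-I$ is not in $\SO(\infty)$, but it is the limit of the elements $(-I_{2n})\oplus I$.

Put $K=\{\pm I\}$ and $G=K\cdot\SO(\infty)$. Then $\SO(\infty)$ is dense in $G$, so $G$ is connected. The quotient $H=G/K$ is Hausdorff and abstractly isomorphic to $\SO(\infty)$, so it is simple. However, $\SO(\infty)$ is a proper normal subgroup of $G$ which is not contained in $K$.
\end{proof}

\begin{thebibliography}{KKKMMO}

\bibitem[AK70]{AK}
D.~V. Anosov and A.~B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.

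\bibitem[Ban78]{Ban}
A.~Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. \textbf{53} (1978), 174--227.

\bibitem[Ban97]{Ban97}
A.~Banyaga, \emph{The structure of classical diffeomorphism groups}, Mathematics and its Applications, vol.~400, Kluwer, 1997.

\bibitem[BK10]{BK}
C.~Brech and P.~Koszmider, \emph{On universal Banach spaces of density continuum}, arXiv:1005.3530.

\bibitem[BIP08]{BIP}
D.~Burago, S.~Ivanov, and L.~Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, Groups of diffeomorphisms, Adv. Stud. Pure Math., vol.~52, 2008, pp.~221--250.

\bibitem[Ish17]{I18}
T.~Ishida, \emph{Quasi-isometry type of the metric space derived from the kernel of the Calabi homomorphism}, arXiv:1703.09330.

\bibitem[Jec03]{Jech}
T.~Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

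\bibitem[Kal07]{Kal}
N.~J. Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. \textbf{58} (2007), 393--414.

\bibitem[KKKMMO]{KKKMMO}
M.~Kawasaki, M.~Kimura, H.~Kodama, Y.~Matsuda, T.~Matsushita, and R.~Orita, \emph{Relative simplicity of the universal coverings of transformation groups and Tsuboi's metric}, arXiv:2412.00839.

\bibitem[Kod11]{K11}
H.~Kodama, \emph{On non-uniformly simple groups}, arXiv:1107.5125.

\bibitem[Kos12]{Kos}
P.~Koszmider, \emph{Universal objects and associations between classes of Banach spaces and classes of compact spaces}, arXiv:1209.4294.

\bibitem[Pol02]{P02}
L.~Polterovich, \emph{Growth of maps, distortion in groups and symplectic geometry}, Invent. Math. \textbf{150} (2002), 655--686.

\bibitem[Tsu09]{T09}
T.~Tsuboi, \emph{On the uniform simplicity of diffeomorphism groups}, Differential geometry, World Scientific, 2009, pp.~43--55.

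\end{thebibliography}

\end{document}
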